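\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\rad}{\mathrm{rad}}

\title{Linear groups that embed in the automorphism group of no subshift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that $\SL_3(\Z[t])$ and $\SL_3(\F_p[s,t])$ do not embed in the automorphism group of any one-dimensional subshift. The same holds for some finitely generated solvable linear groups, in every characteristic. For $n \geq 3$ and a finitely generated domain $R$ of positive characteristic, it follows that $\SL_n(R)$ embeds for some subshift if and only if it embeds for a full shift, if and only if $R$ has Krull dimension at most one. In characteristic zero, only subrings of number fields remain possible.
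\end{abstract}

\section{Outline}

The study of the groups that act faithfully by reversible cellular automata goes back to \cite{He69,BoLiRu88,KiRo90}, and most of what is known is constructive. The subgroups of the automorphism group of a full shift include the finite groups, the free groups and the graph groups. Salo showed that this class is closed under direct and free products \cite{Sa18} and under graph products \cite{Sa20}, and that it contains many wreath products \cite{Sa20,Sa23}. The starting point of \cite{Sa18} is the lack of a characterization of the class.

A characterization needs obstructions, and there are few. The subgroups are residually finite \cite{BoLiRu88}. The finitely generated ones have word problem in co-NP, and are residually finite in a quantitative sense \cite{Sa25}. Finitely generated linear groups pass all of these tests (for the last, see \cite{BoMc15}). Moreover, the tests rely on periodic points or on the simplicity of the language, so they say nothing about a general subshift. Cyr, Franks, Kra and Petite \cite{CFKP18} exclude exponentially distorted elements when the entropy is zero. Without such a hypothesis, Callard and Salo \cite{CaSa22} remark that they know of no restriction on countable subgroups at all.

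We give an obstruction that applies to every subshift and excludes classical matrix groups. Our main results, Theorem~\ref{thm:Zero} and Theorem~\ref{thm:Positive}, say that every action of $\SL_3(\Z[t])$ or $\SL_3(\F_p[s,t])$ by automorphisms of a subshift has a nontrivial elementary matrix in its kernel. They say the same for a finitely generated group of upper triangular matrices, in each characteristic. We are not aware of an earlier example of a linear group that is excluded from all subshifts. In Theorem~\ref{thm:Classification} we deduce that the Krull dimension of a finitely generated domain $R$ must be at most one if $\SL_n(R)$ embeds with $n \geq 3$, and that in positive characteristic this is a characterization. The arithmetic case in characteristic zero, in particular that of $\SL_3(\Z)$, is not settled here.

For linear cellular automata the reason is classical: in the manner of Burchnall and Chaundy, two commuting band matrices satisfy a polynomial relation. The work is in recovering this from an arbitrary action. We first show by an entropy argument that an elementary matrix whose entry has $J \times J$ digits has radius $O(J^{15/8})$, although most such matrices have word length at least of order $J^2$. We then look at the characters by which one root subgroup acts on functions of a single cell. The radius bound and a commutator relation force the associated Hankel matrices to have small rank, and from this we extract one polynomial that annihilates all the characters.

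Several ingredients are borrowed. Bounding drift by entropy is standard for random walks \cite{ErKa10}, and the short words of Lemma~\ref{lem:Expansions} are of the kind used in \cite{LMR00}. Comparing radii with the number of local patterns is the method of \cite{CFKP18}. Lemma~\ref{lem:Rank} adapts Joseph's proof of Bernstein's inequality \cite{Co95}. Lemma~\ref{lem:Toric} rests on the dilation argument of Kari and Szabados \cite{KaSz20}, and Lemma~\ref{lem:Halving} is a small-field variant of a theorem of Flanders \cite{Fl62}. We include the proofs.

\section{Definitions}

Let $\Sigma$ be a finite alphabet and $X \subset \Sigma^\Z$ a \emph{subshift}, that is, a nonempty closed shift-invariant set. Nothing else is assumed about $X$. The group $\Aut(X)$ consists of the homeomorphisms of $X$ that commute with the shift. Each $g \in \Aut(X)$ has a \emph{radius} $r$, meaning that coordinate $0$ of the image depends only on the coordinates in $[-r,r]$. Write $\|g\|$ for the least $r$ that is a radius of both $g$ and $g^{-1}$. Then $\|gh\| \leq \|g\| + \|h\|$.

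The ring $\OO$ is either $\Z$ or $\F_p[s]$, and $S = \OO[t]$. In the first case $|a|$ is the usual absolute value and $\theta = 3$. In the second, $|a| = p^{\deg a}$ and $\theta = s$. The \emph{box} $\B(m,J)$ is the set of $f \in S$ of degree at most $m$ in $t$ whose coefficients satisfy $|a| \leq 2^J$.

Write $e_{ij}(f)$ for the elementary matrices, so that $[e_{ij}(f), e_{jk}(g)] = e_{ik}(fg)$ for distinct $i,j,k$, where $[a,b] = aba^{-1}b^{-1}$. They generate the group $E_n(R)$ over a ring $R$. The letter $G$ stands for one of the following two groups.
\begin{itemize}
\item The group $E_3(S)$, which equals $\SL_3(S)$ by \cite{Su77}. Here we put $(x,y,z) = (e_{12}, e_{23}, e_{13})$.
\item The group $T(S)$ of upper triangular $4 \times 4$ matrices over $S[\theta^{-1},t^{-1}]$ with diagonal entries of the form $\theta^a t^b$. It is solvable, and is generated by its diagonal matrices and the $e_{i,i+1}(1)$. Here we put $(x,y,z) = (e_{12}, e_{24}, e_{14})$.
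\end{itemize}
In both cases $z(h)$ commutes with $x(f)$ and $y(g)$, and
\begin{equation}
\label{eq:Heisenberg}
y(g)^{-1} x(f) y(g) = z(fg) x(f).
\end{equation}

Until Section~\ref{sec:Embeddings} we fix a homomorphism $G \to \Aut(X)$, and write $\|g\|$ for the norm of the image of $g \in G$. The letter $C$ denotes constants that depend only on this homomorphism, and may change from one occurrence to the next. Abelian subgroups are written additively.

\section{Lemmas about radii}

We measure radii by following the difference between two points. For a pair $\xi = (\xi^1, \xi^2)$ of distinct points of $X$, let
\[ d(\xi) = \min\{ |i| \;:\; \xi^1_i \neq \xi^2_i \}. \]
Automorphisms act on pairs diagonally. With $d = d(\xi)$, the \emph{window} $W_q(\xi)$ records the number $\min(d,q)$ and the words that $\xi^1$ and $\xi^2$ contain in $[d-q,d+q]$ and in $[-d-q,-d+q]$. It does not record where these words are, so it takes at most $e^{C(q+1)}$ values.

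\begin{lemma}
\label{lem:Front}
We have $\|g\| \leq r$ if and only if $|d(g\xi) - d(\xi)| \leq r$ for all $\xi$. In this case $d(g\xi) - d(\xi)$ and $W_q(g\xi)$ are determined by $g$ and $W_{q+2r}(\xi)$.
\end{lemma}

\begin{proof}
The first claim restates the definition of a radius for $g$ and $g^{-1}$. For the second, the window gives the contents of $g\xi$ within distance $q+r$ of $\pm d(\xi)$, and the new nearest difference is within distance $r$ of one of these two positions. The recorded minimum tells us where the origin is whenever it is close enough to matter.
\end{proof}

Suppose now that we apply many independent commuting automorphisms. Any one of them can be regarded as the last, and a small window knows almost nothing about most of them. It then cannot tell doing a step from undoing it, so there is little drift. We need a version where the steps are short only after conjugation.

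\begin{lemma}
\label{lem:Drift}
Let $V \leq \Aut(X)$ be abelian, and let $\Omega = \Omega_1 \sqcup \cdots \sqcup \Omega_N$ with $|\Omega_k| \leq m$. Let $(\zeta_i)_{i \in \Omega}$ be independent finitely supported random elements of $V$, with $\zeta_i$ distributed as $-\zeta_i$. Suppose $1 \leq r \leq L$, and that $\tau_k \in \Aut(X)$ satisfy $\|\tau_k\| \leq L$ and $\|\tau_k^{-1} \zeta_i \tau_k\| \leq r$ for all $i \in \Omega_k$. Then $Z = \sum_i \zeta_i$ satisfies, for every pair $\xi$,
\[ |\E\, d(Z\xi) - d(\xi)| \leq C \big( NL\sqrt{m} + r\sqrt{LNm} \big). \]
\end{lemma}

\begin{proof}
Let $\beta_i$ be further independent bits, equal to $1$ with probability $\kappa \in (0,1)$. Put $\bar\kappa = \kappa(1-\kappa)$, $\eta_i = \beta_i \zeta_i$ and $Z_\kappa = \sum_i \eta_i$. For a random variable $Y$ write
\[ D_i Y = \E[Y \mid \beta_i = 1] - \E[Y \mid \beta_i = 0] = \E[Y(\beta_i - \kappa)]/\bar\kappa. \]
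Let $Y = d(Z_\kappa \xi)$ and $Y_k = d(\tau_k^{-1} Z_\kappa \xi)$. By Russo's formula, $\frac{d}{d\kappa} \E Y = \sum_i D_i Y$. Since $|Y - Y_k| \leq L$, the Cauchy--Schwarz inequality gives
\begin{equation}
\label{eq:Switch}
\Big| \sum_{i \in \Omega_k} D_i(Y - Y_k) \Big| \leq L \sqrt{m/\bar\kappa}.
\end{equation}

Fix $i \in \Omega_k$. By two applications of Lemma~\ref{lem:Front}, there is a function $\Delta$ with $|\Delta| \leq r$ such that
\[ d(\tau_k^{-1} v \xi') - d(\tau_k^{-1} \xi') = \Delta(W_{4L}(\xi'), v) \]
for all pairs $\xi'$ and all values $v$ of $\zeta_i$. Let $\nu$ be the law of $W = W_{4L}(Z_\kappa \xi)$, and $\nu_v$ its law given $\eta_i = v$. We can compute $D_i Y_k$ by adding $\zeta = \zeta_i$ when it is absent, or by removing it when it is present. By commutativity, independence and symmetry,
\[ D_i Y_k = \E_\zeta \int \Delta(\cdot, \zeta) \, d\nu_0 = - \E_\zeta \int \Delta(\cdot, -\zeta) \, d\nu_{\zeta} = - \E_\zeta \int \Delta(\cdot, \zeta) \, d\nu_{-\zeta}. \]
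Averaging the first and last expressions, $2|D_i Y_k| \leq r \, \E_\zeta \|\nu_0 - \nu_\zeta\|_1$. Let $I_i$ be the mutual information of $\eta_i$ and $W$. Pinsker's inequality gives
\[ (1-\kappa) \|\nu_0 - \nu\|_1^2 + \kappa \, \E_\zeta \|\nu_\zeta - \nu\|_1^2 \leq 2 I_i, \]
and therefore $|D_i Y_k| \leq r \sqrt{I_i/\bar\kappa}$.

The $\eta_i$ are independent, so $\sum_i I_i$ is at most the entropy of $W$, which is at most $CL$. Together with \eqref{eq:Switch} and Cauchy--Schwarz, this gives
\[ \Big| \frac{d}{d\kappa} \E Y \Big| \leq \bar\kappa^{-1/2} \big( NL\sqrt{m} + r\sqrt{CLNm} \big). \]
Now integrate over $\kappa \in (0,1)$.
\end{proof}

To apply the lemma, we choose an abelian subgroup $V \leq G$, an element $v_0 \in V$, and automorphisms $A, B$ of $V$ given by conjugation in $G$. If $G = T(S)$, then $V$ is any root subgroup, identified with $S[\theta^{-1},t^{-1}]$, we take $v_0 = 1$, and $A, B$ multiply by $t, \theta$. If $G = E_3(S)$, then $V = \{e_{13}(f) e_{23}(g)\} \cong S^2$ and $v_0 = (1,0)$. The upper left block acts on $V$ by matrix multiplication, and we take $A = M_t$ and $B = M_\theta$, where
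\[ M_u = \begin{pmatrix} u & -1 \\ 1 & 0 \end{pmatrix} \in E_2(S). \]
We also write $\B(m,J)$ for the set of $v \in V$ with all coordinates in $\B(m,J)$. If $\gamma \in G$ normalizes $V$, then Horner's scheme gives
\begin{equation}
\label{eq:Horner}
\Big\| \sum_{|i| \leq k} \gamma^i v_i \gamma^{-i} \Big\| \leq 4k\|\gamma\| + \sum_{|i| \leq k} \|v_i\|.
\end{equation}

\begin{lemma}
\label{lem:Expansions}
Let $m \geq 1$ and $1 \leq \ell \leq J$.
\begin{enumerate}
\item[(a)] Each $v \in \B(m,J)$ is $\sum_{|i| \leq m+1} a_i A^i v_0$ with $a_i \in \OO$ and $|a_i| \leq 2^{J+m+2}$.
\item[(b)] Each $v \in \B(J,J)$ is $\sum_{|k| \leq CJ/\ell} A^{k\ell} v_k$ with $v_k \in \B(\ell, CJ)$.
\item[(c)] Each $v \in \B(m,J)$ is $\sum_{|k| \leq CJ/\ell} B^{k\ell} v_k$ with $v_k \in \B(m, C\ell)$.
\item[(d)] If $a \in \OO$ and $|a| \leq 2^J$, then $\|a v_0\| \leq CJ$.
\end{enumerate}
\end{lemma}

\begin{proof}
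For $T(S)$ these follow from the expansions in powers of $t$ and $\theta$, and from \eqref{eq:Horner}. For $E_3(S)$ we use $M_u + M_u^{-1} = u$ and $(0,1) = -M_u^{-1} v_0$. Expanding $t^j = (A + A^{-1})^j$ gives (a). Applying $A$ raises the degree by at most one and at most doubles the largest coefficient, so grouping the terms of (a) into runs of length $\ell$ gives (b).

Next, each element of $\OO^2$ with coordinates of size at most $2^J$ has the form $\sum_{|i| \leq J+1} d_i B^i v_0$, with the $d_i$ in a fixed finite subset of $\OO$. For $\F_p[s]$, this is proved like (a). For $\Z$, it suffices to expand a positive integer $n$. Start from the constant Laurent polynomial $n$, and replace $3\beta^i$ by $\beta^{i+1} + \beta^{i-1}$ for as long as possible. The sum of the coefficients decreases, so the process ends, with coefficients in $\{0,1,2\}$. The value at $\beta = B$ is unchanged. So are the values at $\beta = (3 \pm \sqrt5)/2$, which shows that only exponents $|i| \leq \log_2 n$ occur.

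Now (d) follows from \eqref{eq:Horner}. For (c), expand the coefficient of each power of $t$ in this way, and group the terms.
\end{proof}

\begin{proposition}
\label{prop:Radius}
Let $1 \leq m \leq J$ and $f \in \B(m,J)$. Then $\|e_{ij}(f)\| \leq CJm^{7/8}$ whenever $e_{ij}(f) \in G$.
\end{proposition}

\begin{proof}
The root subgroups of $E_3(S)$ are conjugate, so in both cases it is enough to bound $\|v\|$ for $v \in V$ in the box. Suppose first that $m = J$, and let $\ell = \lceil J^{3/4} \rceil$. Using (b), (c) and (a) in this order, we write $v = \sum_{i \in \Omega} e_i(a_i)$, where the following hold.
\begin{itemize}
\item The set $\Omega$ is divided into $N \leq C(J/\ell)^2$ blocks $\Omega_k$ of size at most $C\ell$.
\item For $i \in \Omega_k$, the homomorphism $e_i : \OO \to V$ is $e_i(a) = \tau_k(a A^j v_0)$ for some $|j| \leq \ell + 1$. Here $\tau_k$ has the form $A^{k'\ell} B^{k''\ell}$, and is conjugation by an element of norm at most $CJ$.
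\item We have $|a_i| \leq 2^h$, where $h \leq C\ell$ is an integer.
\end{itemize}
Choose $b_i$ independently and uniformly from $\{b \in \OO : |b| \leq 2^{h+\ell}\}$, and let $Z = \sum_i e_i(b_i)$. By (d), Lemma~\ref{lem:Drift} applies with $r = C\ell$ and $L = CJ$. For every pair $\xi$ it gives
\begin{equation}
\label{eq:Mean}
|\E\, d(Z\xi) - d(\xi)| \leq C \big( J^3 \ell^{-3/2} + J^{3/2} \ell^{1/2} \big) \leq CJ^{15/8}.
\end{equation}
We can couple $a_i + b_i$ with a copy of $b_i$ so that they differ with probability at most $2^{-\ell}$. Each disagreement changes $d$ by at most $CJ$, so
\[ |\E\, d(Zv\xi) - \E\, d(Z\xi)| \leq CJ \, |\Omega| \, 2^{-\ell} \leq C. \]
Applying \eqref{eq:Mean} to both $\xi$ and $v\xi$, we get $|d(v\xi) - d(\xi)| \leq CJ^{15/8}$. Hence $\|v\| \leq CJ^{15/8}$ by Lemma~\ref{lem:Front}.

For $m \leq J$, use (c) with $\ell = m$. There are at most $CJ/m$ terms $v_k$, each of norm at most $Cm^{15/8}$, and \eqref{eq:Horner} gives the claim.
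\end{proof}

When $S = \F_p[s,t]$, exchanging $s$ and $t$ is an automorphism of $G$. Thus the proposition also holds with the two variables exchanged.

\section{Spectra}

Let $\A_r$ be the space of functions $X \to \C$ that depend only on the coordinates in $[-r,r]$. It has dimension at most $|\Sigma|^{2r+1}$. The group $G$ acts on functions by $g\phi = \phi \circ g^{-1}$, and $g\A_r \subset \A_{r + \|g\|}$.

Let $U$ be a finitely generated abelian subgroup of $G$. The elements of the group algebra $\C[U]$ that annihilate $\A_0$ form an ideal. Its zero set
\[ \Lambda_U \subset \Hom(U, \C^*) \]
is the \emph{spectrum} of $U$. If $U \leq U'$, then the ideal for $U$ is the intersection of $\C[U]$ with the ideal for $U'$. Hence $\Lambda_U$ is the Zariski closure of the restriction of $\Lambda_{U'}$. We regard $S$ as a subgroup of $G$ through $z$.

\begin{lemma}
\label{lem:Kernel}
If $u \in U$ and $\lambda(u) = 1$ for all $\lambda \in \Lambda_U$, then $u$ acts trivially on $X$.
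\end{lemma}

\begin{proof}
By the Nullstellensatz, a power of $u - 1 \in \C[U]$ annihilates $\A_0$. So for $\phi \in \A_0$, the function $u^n \phi$ depends polynomially on $n$. It is bounded, and hence independent of $n$. An automorphism that never changes coordinate $0$ is trivial.
\end{proof}

\begin{lemma}
\label{lem:Rank}
Let $F_1, F_2 \subset S$ be finite, and suppose $\|x(f)\|, \|y(g)\| \leq r$ for all $f \in F_1$, $g \in F_2$. Let $U \leq S$ be a finitely generated additive subgroup that contains all the products $fg$, and let $\lambda \in \Lambda_U$. Then the matrix $(\lambda(fg))_{f \in F_1, g \in F_2}$ has rank at most $|\Sigma|^{6r+2}$.
\end{lemma}

\begin{proof}
Suppose $f_1, \ldots, f_n$ and $g_1, \ldots, g_n$ index a nonsingular submatrix, with $n > |\Sigma|^{6r+2}$. The linear maps $x(f_i) : \A_r \to \A_{2r}$ are dependent, say $\sum_i c_i x(f_i) = 0$ on $\A_r$. Apply this relation to $y(g_j)\phi$ for $\phi \in \A_0$, and then apply $y(g_j)^{-1}$. By \eqref{eq:Heisenberg},
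\[ \sum_i z(f_i g_j) \, c_i x(f_i) \phi = 0 \quad \mbox{for all } j. \]
By Cramer's rule, $\det(z(f_i g_j)) \in \C[U]$ annihilates each $c_i x(f_i)\phi$. Some $c_i$ is nonzero, and $x(f_i)$ is invertible and commutes with the determinant. So the determinant annihilates $\A_0$, and therefore vanishes at $\lambda$. This is a contradiction.
\end{proof}

\section{Characteristic zero}

In this section $S = \Z[t]$, and we prove the first of our two main theorems.

\begin{theorem}
\label{thm:Zero}
Let $G$ be $E_3(\Z[t])$ or $T(\Z[t])$, and let $X$ be any subshift. Every homomorphism $G \to \Aut(X)$ has $z(f)$ in its kernel for some nonzero $f \in \Z[t]$.
\end{theorem}

The idea is that the spectrum is a finite union of translates of tori, and that the tangent vectors of these tori are linearly recurrent sequences. A \emph{torsion coset} in $\Hom(U,\C^*)$ is a translate of a subtorus by a character of finite order.

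\begin{lemma}
\label{lem:Toric}
For finitely generated $U \leq S$, the set $\Lambda_U$ is a finite union of torsion cosets.
\end{lemma}

\begin{proof}
The space $\A_0$ is spanned by $\{0,1\}$-valued functions $\phi$, so its annihilator is generated by finitely many elements of $\Z[U]$. Let $c = \sum_u c_u z(u)$ be one of them, and put $c^{(n)} = \sum_u c_u z(nu)$. For a prime $q$ we have $c^{(q)} \equiv c^q \bmod q$, so the values of $c^{(q)} \phi$ are divisible by $q$. They are bounded by $\sum_u |c_u|$, so they vanish if $q$ is larger than this sum. The same bound applies to $c^{(q)}$, so we can iterate. Thus there is $M \geq 1$ such that $\lambda \in \Lambda_U$ implies $\lambda^{1+Mj} \in \Lambda_U$ for all $j \geq 0$.

The Zariski closure of $\{\lambda^{Mj} : j \geq 0\}$ is an algebraic group $H$, and $\lambda H \subset \Lambda_U$. A power of $\lambda$ lies in the identity component $H^0$, which is divisible. So $\lambda H^0$ is a torsion coset, and $\Lambda_U$ is a union of such cosets. There are only countably many torsion cosets, so each irreducible component of $\Lambda_U$ is one.
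\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Zero}]
Let $U_N$ be the group of polynomials of degree at most $N$. For a component $\lambda_0 H$ of $\Lambda_{U_N}$, consider the space of those $\mu \in \Hom(U_N, \Q)$ that vanish on $\{f : \lambda(f) = 1 \mbox{ for all } \lambda \in H\}$. Let $\T_N$ be the union of these finitely many spaces. Restriction maps torsion cosets onto torsion cosets, so it maps $\Lambda_{U_{N+1}}$ onto $\Lambda_{U_N}$, and $\T_{N+1}$ onto $\T_N$. Let $\T$ be the set of $\mu \in \Hom(S, \Q)$ whose restriction to each $U_N$ is in $\T_N$. Every element of $\T_N$ extends to an element of $\T$. We identify $\mu$ with the sequence $(\mu(t^i))_{i \geq 0}$.

We claim that for $\mu \in \T$ and $N \geq 1$, the rank $k$ of the form $\mu(fg)$ on $U_N \times U_N$ is at most $\delta(N) = CN^{7/8}$. After scaling, $\mu$ is integral on $U_{2N}$. Then $\lambda(f) = \lambda_0(f) 2^{\mu(f)}$ is in $\Lambda_{U_{2N}}$ for some $\lambda_0$ of finite order $c$. Choose $f_1, \ldots, f_k, g_1, \ldots, g_k \in cU_N$ such that $(\mu(f_i g_j))$ is a positive integer $e$ times the identity matrix. Let $F_1$ and $F_2$ consist of the combinations of the $f_i$ and of the $g_j$ with integer coefficients in $[0,2^J)$.

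The matrix of Lemma~\ref{lem:Rank} is then the $k$th Kronecker power of the Vandermonde matrix $(2^{eab})_{0 \leq a,b < 2^J}$, so it has rank $2^{Jk}$. For large $J$ both sets lie in $\B(N,2J)$. By Proposition~\ref{prop:Radius} and Lemma~\ref{lem:Rank}, $Jk \leq CJN^{7/8}$, which proves the claim.

It follows that some nonzero polynomial $a$ of degree at most $\delta(N)$ satisfies $\mu(at^j) = 0$ for $j \leq N$. So $\mu$ agrees on $[0,N]$ with a sequence $\mu^{(N)}$ that satisfies a linear recurrence of order at most $\delta(N)$. Choose $N_0$ so that $3\delta(N+1) \leq N$ for $N \geq N_0$. For such $N$, the sequence $\mu^{(N+1)} - \mu^{(N)}$ has order at most $N$ and vanishes on $[0,N]$, so it is zero. Thus every $\mu \in \T$ is itself recurrent, of order at most $\delta(N_0)$.

For the same reason, a linear combination of three elements of $\T$ is zero as soon as it vanishes on $[0,N_0]$. So elements of $\T_{N_0}$ extend uniquely to $\T$, and the extension is linear on each of the spaces that make up $\T_{N_0}$. Hence $\T$ spans a finite-dimensional space, and there is a nonzero $P \in \Z[t]$ with $\mu(P) = 0$ for all $\mu \in \T$.

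Take $N \geq \deg P$. A nonzero multiple of $P$ is killed by the subtorus of every component of $\Lambda_{U_N}$, and a further multiple $f$ is killed by all of $\Lambda_{U_N}$. By Lemma~\ref{lem:Kernel}, $z(f)$ acts trivially.
\end{proof}

\section{Positive characteristic}

In this section $S = \F_p[s,t]$.

\begin{theorem}
\label{thm:Positive}
Let $G$ be $E_3(\F_p[s,t])$ or $T(\F_p[s,t])$, and let $X$ be any subshift. Every homomorphism $G \to \Aut(X)$ has $z(f)$ in its kernel for some nonzero $f \in \F_p[s,t]$.
\end{theorem}

Here rank bounds do not suffice. Substituting a transcendental element of $\F_p((1/s))$ for $t$ and taking the residue gives a functional of small rank that satisfies no polynomial relation. We rule this out by a maximum principle. Such a functional has a pole at infinity, whose order goes up under multiplication by $s$ or $t$. But the product must be a sum of boundedly many elements of the spectrum, and the order of a pole cannot go up under addition.

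For a finite elementary abelian $p$-subgroup $U \leq G$, the spectrum $\Lambda_U$ is the set of characters that occur in the $U$-module generated by $\A_0$. Fixing a primitive $p$th root of unity, we view it as a subset of $\Hom(U, \F_p)$. If $V \leq G$ is any elementary abelian $p$-subgroup, let $\T(V)$ be the set of $\mu \in \Hom(V, \F_p)$ whose restriction to each finite subgroup $U$ is in $\Lambda_U$. By compactness, restriction maps $\T(V)$ onto $\T(V')$ for every $V' \leq V$. The set $\T(V)$ contains $0$, and complex conjugation shows that it is closed under negation. Put $\T = \T(S)$. For $u \in S$ and $\mu \in \Hom(S, \F_p)$, write $u\mu$ for the functional $f \mapsto \mu(uf)$.

\begin{lemma}
\label{lem:Sums}
There is $c \geq 1$ such that for $\mu \in \T$, $u \in \{s,t\}$ and finite $U \leq S$, the functional $u\mu$ agrees on $U$ with a sum of $c$ elements of $\T$.
\end{lemma}

\begin{proof}
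Suppose $\gamma \in G$ normalizes $V$ and $\|\gamma\| \leq r$. Let $\mu \in \T(V)$, and let $U \leq V$ be finite. The character $v \mapsto \mu(\gamma v \gamma^{-1})$ of $U$ occurs in the module generated by $\gamma^{-1}\A_0 \subset \A_r$. The space $\A_r$ is spanned by products of $2r+1$ shifts of functions in $\A_0$. The shift commutes with $U$, and characters add when eigenfunctions are multiplied. So this character is a sum of $2r+1$ elements of $\Lambda_U$.

For $T(S)$, apply this to the root subgroup containing $z(S)$, with $\gamma$ diagonal. For $E_3(S)$, extend $\mu$ to $(\mu, \nu) \in \T(S^2)$ and take $\gamma = M_u$ for $u \in \{0,s,t\}$. Since $M_u(f,0) = (uf,f)$, each of $\nu$, $s\mu + \nu$ and $t\mu + \nu$ agrees on $U$ with a sum of boundedly many elements of $\T$. Now subtract.
\end{proof}

\begin{lemma}
\label{lem:Halving}
Let $D$ be a finite-dimensional commutative algebra, and let $\mathcal{W}$ be a linear space of functionals on $D$. Suppose the form $\nu(fg)$ has rank at most $r$ for all $\nu \in \mathcal{W}$. Then there is an ideal $K$ of codimension at most $2r$ with $\nu(K^2) = 0$ for all $\nu \in \mathcal{W}$. If $D$ is graded and all $\nu \in \mathcal{W}$ are supported in one common degree, then $K$ can be taken graded.
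\end{lemma}

\begin{proof}
For an ideal $K$, the set $\rad_K \nu = \{f \in K : \nu(fK) = 0\}$ is an ideal, which is graded in the graded situation. Let $r(K)$ be the largest codimension of $\rad_K \nu$ in $K$. Suppose it is attained at $\nu_0$, and put $K' = \rad_K \nu_0$. It suffices to show that $r(K') \leq r(K)/2$, since we can then iterate from $K = D$.

Let $\nu \in \mathcal{W}$, and put $Y = \rad_K \nu$, $Y' = \rad_K(\nu + \nu_0)$ and $K'' = \rad_{K'} \nu$. Then $Y \cap Y' \subset K''$. Both $Y$ and $Y'$ lie in $\{f \in K : \nu(fK') = 0\}$, which meets $K'$ in $K''$. Taking codimensions in $K$,
\[ 2r(K) \geq \mathrm{codim}(Y \cap Y') + \mathrm{codim}(Y + Y') \geq r(K) + 2\dim(K'/K''). \qedhere \]
\end{proof}

From now on, the degree of a polynomial is its total degree unless a variable is specified.

\begin{lemma}
\label{lem:Relations}
For $0 < \varepsilon < 1$ there are a nonzero $P \in S$ and an integer $n_0$ with the following property. For all $n \geq n_0$ and $\mu \in \T$, there are nonzero coprime $a, b \in S$ of degree at most $\varepsilon n$ such that
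\[ \mu(Pah) = \mu(Pbh) = 0 \quad \mbox{whenever } \deg h \leq n+1. \]
\end{lemma}

\begin{proof}
Let $S_{i,j}$ be the space of polynomials of degree at most $i$ in $s$ and at most $j$ in $t$. Put $N = 4n$ and $\eta = \varepsilon/10$, and let $m \leq N$ be a constant to be chosen. Let $g \in S_{0,N}$. For $f \in S_{N,m}$, the element $y(gf)$ is a commutator of two elementary matrices of $G$ with entries $g$ and $f$. So Proposition~\ref{prop:Radius}, in both its forms, gives $\|x(f)\|, \|y(gf)\| \leq CNm^{7/8}$. A bilinear form of rank $k$ over $\F_p$ gives a matrix of characters of complex rank $p^k$. Thus, by Lemma~\ref{lem:Rank}, the form $\mu(gfh)$ in $f, h \in S_{N,m}$ has rank at most $CNm^{7/8}$.

Consider the bigraded algebra $D = \bigoplus_{i \leq N, j \leq m} S_{i,j}$, in which products of degree outside this range are zero. Let $\nu_g$ be the functional that applies $g\mu$ to the component of degree $(N,m)$. The $\nu_g$ form a linear space. The form of $\nu_g$ is the direct sum of the pairings of $S_{i,j}$ with $S_{N-i,m-j}$, so its rank is at most $CN^2m^{15/8}$. Let $K$ be the graded ideal given by Lemma~\ref{lem:Halving}.

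The components of $D$ with $i \leq \eta N$ and $j \leq m/2$ have total dimension at least $\eta^2 N^2 m^2/16$. Fix $m$, depending only on $\varepsilon$ and the action, so large that this exceeds the codimension of $K$. Then one of these components contains a nonzero element of $K$. Let $a_1$ be its square. It has degree at most $2\eta N$ in $s$ and at most $m$ in $t$, and since $\nu_g(K^2) = 0$ for all $g$,
\[ \mu(a_1 s^i t^j) = 0 \quad \mbox{for all } i, j \leq 2n. \]
Exchanging the variables gives $b_1 \neq 0$ with the same property, of degree at most $m$ in $s$ and at most $2\eta N$ in $t$.

The greatest common divisor $Q$ of $a_1$ and $b_1$ lies in $S_{m,m}$. Let $P$ be the product of all nonzero elements of $S_{m,m}$. For large $n$, the polynomials $a = a_1/Q$ and $b = b_1/Q$ are as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Positive}]
We begin by defining the order of a pole. Let $k$ be an algebraic closure of $\F_p$, and extend all functionals $k$-linearly. Putting $s = w_1/w_0$ and $t = w_2/w_0$, we identify polynomials of degree at most $n$ with forms of degree $n$ in $k[w_0,w_1,w_2]$. For a functional $\nu$ on $S$, write $\nu_n$ for its restriction to this space.

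A \emph{pair of degree $\delta$} consists of two nonzero coprime forms $a,b$ of degree at most $\delta$. Choose a linear form $\ell$ that vanishes at none of their finitely many common zeros in the projective plane. Consider the finite-dimensional algebra
\[ D = k[w_0,w_1,w_2]/(a,b,\ell-1). \]
Unless $D = 0$, the forms $a, b, \ell$ are a regular sequence. So multiplication by $\ell$ on $k[w_0,w_1,w_2]/(a,b)$ is injective, and its cokernel vanishes in degrees above $2\delta - 2$. Consequently, for $n \geq 2\delta$ the forms of degree $n$ map onto $D$, with kernel the degree $n$ part of $(a,b)$. A functional on forms of degree $n$ that vanishes on this kernel \emph{factors through} the pair, and we regard it as a functional on $D$.

Write $D = D^0 \times D^\infty$, where $w_0$ is invertible in $D^0$ and nilpotent in $D^\infty$. The \emph{pole order} of the functional is the least $j \geq 0$ such that it vanishes on $w_0^j D^\infty$. Changing $\ell$ only multiplies the images of forms by a unit, so the pole order does not depend on $\ell$.

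Say that $(a',b')$ \emph{refines} $(a,b)$ if $a', b' \in (a,b)$. Passing to a refinement of degree at most $n/2$ does not change the pole order, since the surjection $D' \to D$ maps $D'^\infty$ onto $D^\infty$. Pairs of degrees $\delta_1, \ldots, \delta_q$ have a common refinement of degree $\sum_i \delta_i$, given by two generic forms in the product of their ideals. Two facts follow.
\begin{itemize}
\item The pole order is well defined for functionals that factor through some pair of degree $n/4$.
\item If $c$ functionals factor through pairs of degree $n/(4c)$, then the pole order of their sum is at most the largest of their pole orders.
\end{itemize}

Take $c$ from Lemma~\ref{lem:Sums}, and take $P$ and $n_0 \geq 1$ from Lemma~\ref{lem:Relations} with $\varepsilon = 1/(8c)$. Let $n \geq n_0$ and $\nu \in P\T$. Homogenizing $a$ and $b$, we see that $\nu_{n+1}$ factors through a pair of degree $\varepsilon n$. The functionals $\nu_n$, $(s\nu)_n$ and $(t\nu)_n$ factor through the same pair. On $D$ they are obtained from $\nu_{n+1}$ by multiplying the argument by $w_0$, $w_1$ and $w_2$, respectively.

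There are only finitely many $\nu_n$ with $\nu \in P\T$. Let $j$ be their largest pole order, attained at $\nu$, and suppose $j \geq 1$. Then $\nu_{n+1}$ does not vanish on $w_0^j D^\infty$. Since $w_0$ is nilpotent in $D^\infty$, the elements $w_1$ and $w_2$ generate the unit ideal there. So $(s\nu)_n$ or $(t\nu)_n$ has pole order greater than $j$. But by Lemma~\ref{lem:Sums}, each of these is a sum of $c$ restrictions of elements of $P\T$, and so has pole order at most $j$. We conclude that $j = 0$, for every $n \geq n_0$.

Now $D^0 \cong k[s,t]/(a,b)$, and a polynomial $f$ of degree at most $n$ has image $w_0^n f$ there, with $w_0$ a unit. Hence for $\nu \in P\T$, the functional $\nu_n$ is the restriction of a functional $\nu^{(n)}$ on $k[s,t]$ that vanishes on the ideal $(a,b)$. The difference $\nu^{(n+1)} - \nu^{(n)}$ vanishes on the dehomogenized ideal of a common refinement of degree $n/2$. It also vanishes on the polynomials of degree at most $n$, which map onto the quotient by this ideal. So it is zero, and $\nu = \nu^{(n_0)}$.

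In particular, $a\nu = 0$ for some nonzero $a \in S$ of degree at most $\varepsilon n_0$. Let $P'$ be the product of all nonzero polynomials in $S$ of degree at most $\varepsilon n_0$. Then $\mu(PP') = 0$ for all $\mu \in \T$, and $z(PP')$ acts trivially by Lemma~\ref{lem:Kernel}.
\end{proof}

\section{Embeddings of matrix groups}
\label{sec:Embeddings}

\begin{corollary}
Let $S$ be $\Z[t]$ or $\F_p[s,t]$. No finite index subgroup of $\SL_3(S)$, or of the finitely generated solvable linear group $T(S)$, embeds in the automorphism group of any subshift.
\end{corollary}

\begin{proof}
If a subgroup of index $k$ in $G$ embeds in $\Aut(X)$, then $G$ embeds in $\Aut(X) \wr \mathrm{Sym}(k) \leq \Aut(X^k)$. This contradicts Theorem~\ref{thm:Zero} or Theorem~\ref{thm:Positive}.
\end{proof}

The commutator relation \eqref{eq:Heisenberg} is essential. In $T(\F_2[s,t])$, one root subgroup and two diagonal matrices generate $\Z_2 \wr \Z^2$, which does embed in the automorphism group of a full shift \cite{Sa20}.

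\begin{theorem}
\label{thm:Classification}
Let $R$ be a finitely generated commutative domain, let $n \geq 3$, and let $E_n(R) \leq \Gamma \leq \GL_n(R)$. Consider the following conditions.
\begin{enumerate}
\item The group $\Gamma$ embeds in $\Aut(\Sigma^\Z)$ whenever $|\Sigma| \geq 2$.
\item The group $\Gamma$ embeds in $\Aut(X)$ for some subshift $X$.
\item The ring $R$ has Krull dimension at most one.
\end{enumerate}
If $R$ has positive characteristic, they are equivalent. If $R$ has characteristic zero, then the second implies the third, so that $R$ is a subring of a number field.
\end{theorem}

\begin{proof}
The first condition implies the second. The dimension of $R$ is its transcendence degree in characteristic $p$, and one more than its transcendence degree in characteristic zero. So if the dimension is at least two, then $R$ contains $\F_p[s,t]$ or $\Z[t]$. By Theorem~\ref{thm:Zero} and Theorem~\ref{thm:Positive}, the second condition then fails.

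Suppose finally that $R$ has characteristic $p$ and dimension at most one. By Noether normalization, $R$ is a finite field or a free module of finite rank over a polynomial ring $\F_p[w]$. In either case $\Gamma$ embeds in $\GL_k(\F_p[w,w^{-1}])$ for some $k$. This group acts faithfully on $(\F_p^k)^\Z$ by linear cellular automata, with $w$ acting as the shift. The automorphism groups of all full shifts on at least two symbols embed in each other \cite{KiRo90,Sa18}, so the first condition holds.
\end{proof}

Proposition~\ref{prop:Radius} saves nothing when $m$ is bounded, so the method does not reach subrings of number fields. The basic remaining case is the following, which is asked in \cite{CFKP18}.

\begin{question}
Does $\SL_3(\Z)$ embed in the automorphism group of some subshift?
\end{question}

Linear cellular automata over $\Z^d$ give a faithful action of $\SL_3(\F_p[t_1,\ldots,t_d])$. We do not know whether this is sharp for $d \geq 2$, since there the boundary of a difference cannot be seen in one small window.

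\begin{question}
Can $\SL_3(\F_p[t_1,\ldots,t_{d+1}])$ embed in the automorphism group of a $\Z^d$-subshift?
\end{question}

\end{document}
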